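\documentclass[aps,amsmath]{revtex4}
\usepackage{amssymb}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{All bounded travelling waves of the Burgers hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the bounded real travelling waves of every equation in the Burgers hierarchy. The non-constant ones are stationary rational pulses, periodic waves, fronts between two constant states, and fronts between a constant state and a periodic wave. The $n$th equation has exactly $n-1$ families of periodic waves, and we give the exact number of parameters of the fronts with prescribed end states. No wave is quasi-periodic with more than one frequency, and an arithmetic argument shows that no front joins two periodic waves. We also prove that (i) for $n\geq3$ every bounded wave with a nonzero mean at either end has arbitrarily small localized perturbations that blow up in finite time, and (ii) for all $n\geq2$ the purely nonlinear equation, obtained by deleting the linear term, has bounded analytic monotone fronts. Such fronts exist for all but finitely many values of the coefficient of the linear term.
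\end{abstract}
\maketitle

\section*{1. Introduction}
A travelling wave is a solution of an evolution equation of the form
\begin{equation}
u(x,t)=f(\xi),\qquad \xi=x-ct, \label{tw}
\end{equation}
with a real speed $c$. To describe a signal in an unbounded medium, the profile $f$ should be real, smooth and bounded on the whole line. We then call it a bounded wave. A formula for the general solution of the profile equation does not by itself identify these waves, because the formula often has real poles.

The Burgers hierarchy \cite{olver} is a case in point. All its members are linearized by the Cole-Hopf transformation \cite{hopf,cole}, and many exact solutions are known. Kudryashov and Sinelshchikov \cite{ks} built solutions from exponentials, polynomials and trigonometric functions. Theirs include the hyperbolic-tangent kinks, the rational pulses and the periodic waves of zero mean that appear below. Sinuvasan et al. \cite{stl} obtained travelling waves from Lie symmetries, and further solutions were given in Refs. \cite{kud,adans}. For the third-order member, the Sharma-Tasso-Olver equation, Li \cite{li} found kinks, periodic waves and solitary waves by dynamical-systems methods. Pal and Chatterjee \cite{pal} recently listed all travelling waves of that member according to the discriminant of a cubic. To our knowledge the bounded waves of the general member have not been classified.

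Our starting point is the work of Choudhuri et al. \cite{cpct}, who attached a coefficient $\nu$ to the linear term of each equation and constructed particular waves for $\nu=1$ and $\nu=0$. They concluded that the nonlinear terms alone support smooth waves, and that all higher equations have the same pattern of solutions. Their third-order examples, however, have poles on the real line. We examine both questions for bounded waves and for every order. The first conclusion turns out to be true and the second false.

Sections 2 and 3 recall the hierarchy and the classical Burgers front. Section 4 contains the classification for $\nu=1$, which is the main result. In Sect.5 we show that the waves break down under small perturbations, and in Sect.6 we treat $\nu\neq1$. Section 7 has concluding remarks. Two arithmetic lemmas are proved in the appendices.

\section*{2. The hierarchy and its linearization}
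Throughout, $n\geq1$ and $m=n+1$. Let $B_m[u]=(\partial_x+u)^nu$, so that $B_2=u_x+u^2$ and $B_3=u_{xx}+3uu_x+u^3$. The $n$th equation considered in Ref. \cite{cpct} is
\begin{equation}
u_t=\partial_x\big(B_m[u]+(\nu-1)\partial_x^nu\big). \label{pde}
\end{equation}
Its only linear term is $\nu\partial_x^mu$, and the hierarchy proper has $\nu=1$. Inserting Eq.(\ref{tw}) and integrating once, we get
\begin{equation}
B_m[f]+(\nu-1)f^{(n)}+cf+d=0 \label{ode}
\end{equation}
with a real constant $d$. For every real $\lambda\neq0$ this equation is invariant under
\begin{equation}
f(\xi)\to\lambda f(\lambda\xi),\qquad c\to\lambda^nc,\qquad d\to\lambda^md. \label{scale}
\end{equation}
Its constant solutions are the real roots of
\begin{equation}
P(z)=z^m+cz+d .
\end{equation}
Two numbers $a<b$ are both roots exactly when
\begin{equation}
c=-\frac{b^m-a^m}{b-a},\qquad d=ab\,\frac{b^n-a^n}{b-a}. \label{rh}
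\end{equation}

Induction on $m$ gives the known identity $B_m[w_x/w]=\partial_x^mw/w$. Hence for $\nu=1$ every positive solution of $w_t=\partial_x^mw$ yields a solution $u=w_x/w$ of Eq.(\ref{pde}). Putting $g=\exp\int f$, we see likewise that the smooth real solutions of Eq.(\ref{ode}) on the line are, for $\nu=1$, exactly the functions
\begin{equation}
f=g'/g,\qquad g^{(m)}+cg'+dg=0,\qquad g>0. \label{lin}
\end{equation}

If $(c,d)\neq(0,0)$, a multiple root of $P$ satisfies $mP-zP'=ncz+md=0$. This forces $c\neq0$, and then $z\neq0$ because $P'(0)=c$. Thus $P$ has at most one multiple root, and such a root is real, nonzero and exactly double.

\section*{3. Bounded travelling waves of Burgers equation}
For $n=1$, Eq.(\ref{ode}) reads $\nu f'=-P(f)$. If $\nu\neq0$, a non-constant bounded solution exists only when $P$ has real roots $a<b$. Up to translation it is
\begin{equation}
f=\frac{a+b}{2}+\frac{b-a}{2}\tanh\frac{(b-a)\xi}{2\nu}. \label{kink}
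\end{equation}
If $\nu=0$, every continuous solution is constant.

For $\nu=1$ the kink (\ref{kink}) comes from $g=e^{a\xi}+e^{b\xi}$. It therefore solves every member of the hierarchy, with the speed in Eq.(\ref{rh}). In the higher members $P$ has further roots. Whether these may contribute to a positive $g$ depends on their real parts, which we study next.

\section*{4. Bounded travelling waves of higher Burgers equations}
In this section $\nu=1$. Let
\begin{equation}
S(z)=1+z+\dots+z^n,\qquad J=\lfloor (n-1)/2\rfloor .
\end{equation}
If $\beta\neq0$ is a real root of $P$, then
\begin{equation}
P(\beta z)=\beta^m(z-1)\big(S(z)+c/\beta^n\big). \label{factor}
\end{equation}
The other roots with real part $\beta$ therefore correspond to real values of $S$ on the line $\re z=1$. On that line $S(1+i\tau)=G(\tau^2)+i\tau R(\tau^2)$, where
\begin{equation}
G(y)=\sum_{l\geq0}\binom{m}{2l+1}(-y)^l,\qquad R(y)=\sum_{l\geq0}\binom{m}{2l+2}(-y)^l .
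\end{equation}
The polynomial $R$ has degree $J$ and leading coefficient $\pm1$ or $\pm m$.

\medskip\noindent{\bf Lemma 1.} {\it The roots of $R$ are simple and positive, say $y_1<\dots<y_J$. The number $\gamma_j=G(y_j)$ has sign $(-1)^j$, and}
\begin{equation}
\gamma_j^2=S(1+y_j),\qquad \sqrt m<|\gamma_1|<\dots<|\gamma_J|,\qquad \gamma_j\neq m. \label{gamma}
\end{equation}

\noindent{\it Proof.} The zeros $\zeta$ of $S$ are roots of unity different from 1. Hence
\begin{equation}
\re\frac{S'(z)}{S(z)}=\sum_\zeta\re\frac1{z-\zeta}>0\qquad(\re z=1). \label{pos}
\end{equation}
So $\arg S(1+i\tau)$ increases strictly from $0$ to $n\pi/2$ as $\tau$ runs from $0$ to $\infty$. It equals $j\pi$ once for each $j=1,\dots,J$. This gives $J$ distinct positive roots of $R$ and the signs of the $\gamma_j$.

At $\tau=\sqrt{y_j}$ we have $(1+i\tau)^m=1+i\tau\gamma_j$. Taking moduli gives $\gamma_j^2=S(1+y_j)$. The inequalities follow, since $S$ increases on $[1,\infty)$ and $S(1)=m$.

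Suppose that $\gamma_j=m$. Every algebraic conjugate of $y_j$ is then a root of $R$ at which $G=m$. As the $\gamma_j$ are distinct, $y_j$ is rational. Thus $1+y_j$ is a rational root of the monic polynomial $S-m^2$, and so an integer $\geq2$. It follows that $m^2\geq2^m-1$, so $m\leq4$. But $J=0$ for $m\leq3$, and for $m=4$ the only value $\gamma_1$ is negative. $\square$
\medskip

Let $(c,d)\neq(0,0)$. We call a real root $\beta$ of $P$ {\it resonant} if $\beta+ik$ is also a root for some $k>0$. By Eq.(\ref{factor}) and Lemma 1, this happens exactly in the two cases
\begin{align}
&\beta\neq0,\qquad k=|\beta|\sqrt{y_j},\qquad c=-\gamma_j\beta^n\quad(1\leq j\leq J), \label{res1}\\
&\beta=0,\qquad n\ \text{even},\qquad c=-(-1)^{n/2}k^n. \label{res2}
\end{align}
The wave number $k$ is unique because the $\gamma_j$ are distinct. A resonant root is simple, because a double root has $c=-m\beta^n$. The next fact lies deeper, and we prove it in Appendix A.

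\medskip\noindent{\bf Lemma 2.} {\it The polynomial $P$ has at most one resonant root.}
\medskip

For $a<b$, fix $c,d$ by Eq.(\ref{rh}). Let $V_{ab}$ be the space of real solutions of $g^{(m)}+cg'+dg=0$ that involve only the roots $\lambda$ of $P$ with $a\leq\re\lambda\leq b$. The {\it end means} of a wave are the limits of $\xi^{-1}\int_0^\xi f$ as $\xi\to-\infty$ and $\xi\to+\infty$.

\medskip\noindent{\bf Theorem 1.} {\it For $\nu=1$ the non-constant bounded waves of Eq.(\ref{pde}) are exactly the following.

(A) The stationary pulses $f=g'/g$, where $g$ is a non-constant positive polynomial of degree at most $n$.

(B) The periodic waves
\begin{equation}
f=\beta-\frac{\epsilon k\sin(k\xi+\phi)}{1+\epsilon\cos(k\xi+\phi)},\qquad 0<\epsilon<1, \label{per}
\end{equation}
with $\beta,k,c$ as in Eq.(\ref{res1}) or Eq.(\ref{res2}). They form exactly $n-1$ families, distinguished by the ratio $\beta/k$.

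(C) The fronts $f=g'/g$ with end means $a<b$ and speed (\ref{rh}), where
\begin{equation}
g\in V_{ab},\qquad \inf_\xi\frac{g(\xi)}{e^{a\xi}+e^{b\xi}}>0. \label{cone}
\end{equation}

A front either tends to constants at both ends, or tends to a constant at one end and to a wave (\ref{per}) at the other. Fronts of the second kind exist if and only if $n\geq3$.}
\medskip

\noindent{\it Proof.} We use Eq.(\ref{lin}). If $c=d=0$, then $g$ is a positive polynomial of degree at most $n$, which is case (A).

Let $(c,d)\neq(0,0)$ and let $f$ be bounded. Denote by $a$ and $b$ the least and greatest real parts of the roots that actually occur in $g$. For some $\delta>0$,
\begin{equation}
g(\xi)=e^{b\xi}\big(p_+(\xi)+O(e^{-\delta\xi})\big),\qquad \xi\to+\infty, \label{asym}
\end{equation}
and this expansion may be differentiated. Here $p_+\not\equiv0$ is an affine function plus a real trigonometric sum of zero mean. A nonzero sum of this kind takes a negative value, and by almost periodicity it returns close to that value for arbitrarily large $\xi$. Since $g>0$, the affine part cannot vanish. Hence $b$ is a real root of $P$.

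A resonant root is simple and has a unique $k$, so only three forms are possible:
\begin{equation}
p_+=A,\qquad p_+=A\xi+A',\qquad p_+=A\big(1+\epsilon\cos(k\xi+\phi)\big). \label{forms}
\end{equation}
Positivity gives $A>0$ and $0<\epsilon\leq1$. The logarithmic derivative of $ge^{-b\xi}$ is $f-b$, which is bounded. The ratio of the values of $ge^{-b\xi}$ at points a distance $\pi/k$ apart is therefore bounded, and this excludes $\epsilon=1$. Thus $f$ tends to $b$ in the first two cases and to a wave (\ref{per}) of mean $b$ in the third. The same argument applies at $-\infty$, with $a$ in place of $b$.

If $a=b$, then $g=e^{b\xi}p_+$ exactly. The second form in Eq.(\ref{forms}) changes sign, so $f$ is constant or of type (B). The possible ratios $\beta/k$ are $\pm y_j^{-1/2}$, together with $0$ when $n$ is even. For either parity there are $n-1$ of them.

If $a<b$, then $g\in V_{ab}$, and the two expansions give Eq.(\ref{cone}). By Lemma 2 at most one end is periodic.

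Conversely, the functions in (A) and (B) are bounded and satisfy Eq.(\ref{lin}). If Eq.(\ref{cone}) holds, then $p_+$ has one of the forms (\ref{forms}) with $A>0$ and $\epsilon<1$, and similarly at $-\infty$. So $f$ is a bounded wave with end means $a$ and $b$.

A front of the second kind requires a resonant root $\beta$ and another real root $\beta'$. Given these, the function $g=e^{\beta\xi}(1+\epsilon\cos k\xi)+e^{\beta'\xi}$ provides one. By Eqs.(\ref{factor}), (\ref{res1}) and (\ref{res2}), the condition on the pair is
\begin{equation}
S(\beta'/\beta)\in\{\gamma_1,\dots,\gamma_J\},\qquad\text{or}\qquad \beta=0\ \text{ and }\ 4\mid n .
\end{equation}
It cannot hold for $n\leq2$. For odd $n\geq3$ the polynomial $S$ takes the negative value $\gamma_1$. For $n=4$ we take $\beta=0$. For even $n\geq6$ we have $\gamma_2>1=S(-1)$, so $S$ takes the value $\gamma_2$ on $(-\infty,-1)$. $\square$
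\medskip

For example, $n=3$ gives $y_1=6$ and $\gamma_1=-20$. Every periodic wave of the fourth-order equation thus has a nonzero mean $\beta$, wave number $\sqrt6\,|\beta|$ and speed $20\beta^3$. Since $z^4+20z-21=(z-1)(z+3)(z^2-2z+7)$, the function
\begin{equation}
g=e^{-3\xi}+e^{\xi}\big(1+\epsilon\cos\sqrt6\,\xi\big),\qquad \xi=x-20t,\quad 0<\epsilon<1,
\end{equation}
gives a front from the state $-3$ to a periodic wave of mean 1. The third-order equation has no wave of this kind.

We now count the fronts. For real $\gamma$ put
\begin{equation}
K(\gamma)=[\gamma>m]+2\,\#\{j:\gamma/\gamma_j>1\},
\end{equation}
where $[\gamma>m]$ is 1 if $\gamma>m$ and 0 otherwise. By Eq.(\ref{scale}) with $\lambda=-1$, it is enough to consider $b\geq|a|$.

\medskip\noindent{\bf Theorem 2.} {\it Let $a<b$ and $b\geq|a|$. Equation (\ref{cone}) defines a convex cone with non-empty interior in $V_{ab}$. Apart from translation, the fronts with end means $a,b$ depend on exactly $M=\dim V_{ab}-2$ parameters, and
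\begin{equation}
M=\begin{cases}
2\,\#\{j:S(a/b)\leq\gamma_j\leq S(b/a)\}, & a>0,\\
2\lfloor n/4\rfloor, & a=0,\\
n-1-K\big(S(b/a)\big), & a<0.
\end{cases} \label{M}
\end{equation}
The kink (\ref{kink}) is the only such front if and only if $M=0$.}
\medskip

\noindent{\it Proof.} Convexity is clear. Put $g_0=e^{a\xi}+e^{b\xi}$ if $a$ and $b$ are simple roots. If $b$ is double, put $g_0=L(e^{a\xi}+e^{b\xi})+\xi e^{b\xi}$ with $L$ large. If $a$ is double, use $-\xi e^{a\xi}$ as the last term instead. In each case $g_0$ satisfies Eq.(\ref{cone}), and $h/g_0$ is bounded for every $h\in V_{ab}$. So $g_0$ is an interior point.

The wave determines $g$ up to a positive factor, and translations act freely on fronts. This leaves $\dim V_{ab}-2$ parameters. Moreover, $\dim V_{ab}$ is the number of roots of $P$ in the strip $a\leq\re z\leq b$, counted with multiplicity.

We claim that $S-\gamma$ has exactly $K(\gamma)$ zeros in $\re z>1$. For $\gamma=0$ it has none. By Lemma 1, zeros lie on the line $\re z=1$ only for $\gamma=m$, when there is one, and for $\gamma=\gamma_j$, when there are two. They are simple by Eq.(\ref{pos}). They cross to the right as $|\gamma|$ grows, because $\gamma\,dz/d\gamma=S/S'$ has positive real part. This proves the claim.

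Now apply Eq.(\ref{factor}) at both roots, noting that $-c/a^n=S(b/a)$ and $-c/b^n=S(a/b)$.

If $a>0$, then $0<S(a/b)<m<S(b/a)$. There are $2+2\#\{j:0<\gamma_j\leq S(b/a)\}$ roots with $\re z\geq a$, and $2\#\{j:0<\gamma_j<S(a/b)\}$ roots with $\re z>b$. Subtraction gives the first line of Eq.(\ref{M}).

If $a=0$, the roots are $0$ and $b$ times the $n$th roots of unity. Of these, $2+2\lfloor n/4\rfloor$ lie in the strip.

If $a<0$, there are $K(S(b/a))$ roots with $\re z<a$. There are none with $\re z>b$, since $0\leq S(a/b)\leq1$. This gives the third line. $\square$
\medskip

In particular $M=n-1$ when $a=-b$. The order of the equation can therefore be read off from its symmetric fronts, and also from the number of its periodic families.

\section*{5. Breakdown of perturbed waves}
We keep $\nu=1$. The polynomial $R$ that selects the periodic waves also governs the growth of disturbances.

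\medskip\noindent{\bf Theorem 3.} {\it Let $f$ be a bounded wave, possibly constant, with an end mean $\beta$. Suppose that $n\geq3$ and $\beta\neq0$, or that $n=2$ and $\beta<0$. There is $\sigma>0$ such that, for every large $T$, Eq.(\ref{pde}) has a smooth solution on $\mathbb R\times[0,T^*)$, with $0<T^*\leq T$, for which
\begin{equation}
\|u(\cdot,0)-f\|_{H^s}\leq C_se^{-\sigma T}\quad(s=0,1,2,\dots),\qquad \lim_{t\to T^*}\sup_x|u(x,t)|=\infty .
\end{equation}
The perturbation is a Schwartz function of $x$, and $C_s$ does not depend on $T$.}
\medskip

\noindent{\it Proof.} Put $p(\xi)=e^{-\beta\xi}g(\xi)$. By Theorem 1 and Eq.(\ref{asym}), $p$ has a positive lower bound and all the ratios $p^{(l)}/p$ are bounded. Hence $1/p$ and all its derivatives are bounded.

Let $\omega(k)=(\beta+ik)^m-\beta^m$. Then
\begin{equation}
\re\omega(k)=-\beta^{n-1}k^2R(k^2/\beta^2).
\end{equation}
For $n\geq3$ this takes both signs, because $R$ has a simple positive root. For $n=2$ it equals $-3\beta k^2$. In either case $\re\omega\geq\sigma>0$ on some bounded interval. Choose a smooth function $\chi$ supported in that interval with $\int\chi=1$, and set
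\begin{equation}
\psi(x,t)=p(0)\,\re\int\chi(k)\,e^{ik(x-cT)+\omega(k)(t-T)}\,dk .
\end{equation}
The function $w=e^{\beta x+\beta^mt}\big(p(x-ct)-\psi\big)$ satisfies $w_t=\partial_x^mw$. Therefore
\begin{equation}
u=f(x-ct)+\partial_x\ln\rho,\qquad \rho=1-\frac{\psi(x,t)}{p(x-ct)},
\end{equation}
solves Eq.(\ref{pde}) as long as $\rho>0$.

By Plancherel's theorem every $H^s$ norm of $\psi(\cdot,0)$ is $O(e^{-\sigma T})$. For large $T$ this gives $\rho(\cdot,0)\geq1/2$ and the stated bound on the initial data. On the other hand $\rho(cT,T)=0$, while $\rho\to1$ as $|x|\to\infty$ uniformly for $0\leq t\leq T$. So $\rho$ first vanishes at some point $(x^*,T^*)$ with $0<T^*\leq T$. For a fixed large $x_1$, the integral $\int_{x^*}^{x_1}\partial_x\ln\rho\,dx$ tends to infinity as $t\to T^*$. Since $f$ is bounded, $\sup_x|u|\to\infty$. $\square$
\medskip

For $n\geq3$ the same proof works with time reversed, so the result does not depend on the sign convention in Eq.(\ref{pde}).

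For $n=2$ the sign condition matters. If $0\leq a\leq b$ and $b>0$, Theorems 1 and 2 give $g=e^{a\xi}+e^{b\xi}$ up to translation. Take data $f+h$ with $h$ a Schwartz function, and let $\psi_0=\exp\int_{-\infty}^xh-1$. The Cole-Hopf solution comes from
\[
w=\sum_{\beta=a,b}e^{\beta x+\beta^3t}\big(1+A_{\beta,t}*\psi_0'\big),
\]
where $A_{\beta,t}$ solves $A_t=A_{xxx}+3\beta A_{xx}+3\beta^2A_x$ with unit step data. This $A_{\beta,t}$ is a rescaled and translated primitive of the Airy function, convolved with a heat kernel if $\beta>0$. It is therefore bounded by an absolute constant. If $\eta=\|h\|_{L^1}+\|h'\|_{L^1}$ is small, the two convolutions and their $x$ derivatives are $O(\eta)$. Thus $w$ stays positive and $|u-f(x-ct)|\leq C\eta$ for all $t\geq0$.

\section*{6. Fronts for other coefficients of the linear term}
For $n\geq2$ and $\nu\neq1$ the substitution $f=g'/g$ no longer linearizes Eq.(\ref{ode}). However, Eq.(\ref{pde}) then contains the term $\binom m2u^{n-1}u_{xx}$, which can play the part of a viscosity even when $\nu=0$.

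Linearizing Eq.(\ref{ode}) at a constant solution $\beta$, with a perturbation proportional to $e^{\mu\xi}$, gives the characteristic equation
\begin{equation}
\frac{(\beta+\mu)^m-\beta^m}{\mu}+(\nu-1)\mu^n+c=0. \label{char}
\end{equation}
At the double root $\beta=1$, $c=-m$, its left side is $\Delta_\nu(\mu)/\mu$, where
\begin{equation}
\Delta_\nu(\mu)=\sum_{k=2}^{m-1}\binom mk\mu^k+\nu\mu^m .
\end{equation}
Let $E_n$ be the set of real $\nu$ for which $\Delta_\nu(i\tau)=0$ for some $\tau>0$.

At such a point the even and odd parts of $\Delta_\nu$ vanish separately. The part that does not contain $\nu$ has $\lfloor n/2\rfloor$ terms. It allows at most $\lfloor n/2\rfloor-1$ values of $\tau$, and each of these determines $\nu$. So $E_n$ has at most $\lfloor n/2\rfloor-1$ elements. For instance, $E_2$ and $E_3$ are empty and $E_4=\{5\}$. We have $1\notin E_n$ because $\gamma_j\neq m$. The purely nonlinear case is settled in Appendix B.

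\medskip\noindent{\bf Lemma 3.} {\it For every $n\geq2$ we have $0\notin E_n$.}

\medskip\noindent{\bf Theorem 4.} {\it Let $n\geq2$.

(a) Let $\nu\notin E_n$, for example $\nu=0$. There is $\delta>0$ such that, whenever $0<b-a<\delta|a+b|$, Eq.(\ref{pde}) has a strictly increasing real-analytic wave with $f(-\infty)=a$, $f(+\infty)=b$ and speed (\ref{rh}).

(b) Let $a<b$ be simple non-resonant roots of $P$, at any distance apart. For $\nu$ close enough to 1, the fronts from $a$ to $b$ include a family with $\dim V_{ab}-2$ parameters apart from translation.}
\medskip

\noindent{\it Proof.} (a) We follow the centre manifold approach to weak shocks \cite{kh,mp}. By Eq.(\ref{scale}) we may take $a=1-\epsilon$ and $b=1+\epsilon$. Then $c$ and $d$ are polynomials in $\epsilon$.

We have $B_m[f]=f^{(n)}+mff^{(n-1)}+\cdots$, where the omitted terms contain only lower derivatives. Near $f=1$, Eq.(\ref{ode}) is thus a regular analytic system for $(f,f',\dots)$, of dimension $n$ if $\nu\neq0$ and $n-1$ if $\nu=0$. For $\epsilon=0$ its eigenvalues at $f=1$ are the roots of $\Delta_\nu(\mu)/\mu$. Zero is a simple eigenvalue, with eigenvector $(1,0,\dots,0)$. As $\nu\notin E_n$, no other eigenvalue lies on the imaginary axis.

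Under these conditions the centre manifold theorem with a parameter \cite{carr} provides, for each small $\epsilon$, a locally invariant $C^2$ curve. The curve is a graph over a fixed interval of $f$ around 1, and it contains all nearby equilibria. As $P$ is strictly convex for $z>0$, these equilibria are exactly $a$ and $b$. The arc between them is therefore a single orbit, along which $f$ is strictly monotone.

At $\beta=a$ the left side of Eq.(\ref{char}) is $P'(a)+\binom m2a^{n-1}\mu+O(\mu^2)$, and $P'(a)<0$. The small eigenvalue is thus positive, so the orbit runs from $a$ to $b$. It is analytic because the system is.

(b) For $\nu=1$, the map $(f,\dots,f^{(n-1)})\mapsto[g:g':\dots:g^{(n)}]$ identifies the phase space with an affine chart of real projective space. The flow becomes the one induced by the linear equation for $g$. The equilibria $a$ and $b$ have eigenvalues $\lambda-a$ and $\lambda-b$, where $\lambda$ runs over the remaining roots of $P$. So both are hyperbolic.

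Near the orbit of a front, the unstable manifold of $a$ is the projectivized span of the modes with $\re\lambda\geq a$. The stable manifold of $b$ is that of the modes with $\re\lambda\leq b$. These two spans add up to the whole solution space and intersect in $V_{ab}$. The manifolds therefore meet transversally, in dimension $\dim V_{ab}-1$. Compact parts of stable and unstable manifolds depend smoothly on $\nu$, so this intersection persists. $\square$

\section*{7. Concluding Remarks}
Theorems 1 and 2 determine the bounded travelling waves of the whole Burgers hierarchy in terms of the numbers $y_j$ and $\gamma_j$. All members share the kink (\ref{kink}), but no two have the same set of bounded waves. The common pattern suggested in Ref. \cite{cpct} therefore does not hold for bounded waves. The other suggestion of that work, that the nonlinear terms alone support smooth waves, holds at every order $n\geq2$ by Theorem 4, and with bounded profiles.

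Two questions remain open here. For $\nu\neq1$ we have proved existence of fronts, for small amplitude or for $\nu$ near 1, but we have not classified all waves. Also, Theorem 3 does not cover waves whose two end means are zero.

\vskip0.4cm
\noindent{\bf Appendix A: Proof of Lemma 2}
\par Suppose that $a\neq b$ are both resonant. If one of them is zero, say $a$, then $d=0$ and all nonzero roots of $P$ have the same modulus. This is impossible for $b$ and $b+ik$. Hence $ab\neq0$, so $J\geq1$ and $m\geq4$.

Let $\Gamma=\{\gamma_1,\dots,\gamma_J\}$. By Eqs.(\ref{factor}) and (\ref{res1}), the ratio $b/a$ belongs to the finite set
\begin{equation}
Q=\{q\in\mathbb C\setminus\{0,1\}:\ S(q)\in\Gamma,\ S(1/q)\in\Gamma\}. \tag{A1}
\end{equation}
We show that $Q$ is empty. Since $R$ and $G$ have integer coefficients, $\Gamma$ is closed under algebraic conjugation. Hence so is $Q$.

Let $q\in Q$, with $S(q)=\gamma$ and $S(1/q)=\gamma'$. From $S(q)=q^nS(1/q)$ and $(q-1)S(q)=q^m-1$ we get $(q-1)\gamma=q\gamma/\gamma'-1$, that is,
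\begin{equation}
q=\frac{1-1/\gamma}{1-1/\gamma'}. \tag{A2}
\end{equation}
Because $|\gamma|,|\gamma'|>\sqrt m$, the number $q$ is real and positive. Then $\gamma=S(q)$ and $\gamma'=S(1/q)$ are positive, so both exceed $\sqrt m$. With $\theta=1-1/\sqrt m$, Eq.(A2) gives $\theta<q<1/\theta$. Consequently
\begin{equation}
0<Z(q):=m\Big(q+\frac1q-2\Big)^2<m\,\frac{(1-\theta)^4}{\theta^2}=\frac1{(\sqrt m-1)^2}\leq1. \tag{A3}
\end{equation}

Next we show that $Z(q)$ is an algebraic integer. Let $\gamma=\gamma_j$. The leading coefficient of $R$ divides $m$, so $my_j$ is an algebraic integer. By Eq.(\ref{gamma}), $S(q)^2=S(1+y_j)$. Multiplying by $m^n$ and putting $X=\sqrt m\,q$, we obtain
\begin{equation}
\Big(\sum_{l=0}^nm^{(n-l)/2}X^l\Big)^2=\sum_{l=0}^nm^{n-l}(m+my_j)^l. \tag{A4}
\end{equation}
This is a monic equation for $X$ whose coefficients are algebraic integers. Hence $\sqrt m\,q$ is an algebraic integer. By symmetry so is $\sqrt m/q$, and therefore so is $Z(q)=(\sqrt m\,q+\sqrt m/q-2\sqrt m)^2$.

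Every conjugate of $Z(q)$ has the form $Z(q')$ with $q'\in Q$, and so lies in $(0,1)$ by Eq.(A3). The product of the conjugates is then a rational integer in $(0,1)$, which is impossible. $\square$

\vskip0.4cm
\noindent{\bf Appendix B: Proof of Lemma 3}
\par If $\Delta_0(i\tau)=0$, then also $\Delta_0(-i\tau)=0$. It is therefore enough to exclude $\Delta_0(\mu)=\Delta_0(-\mu)=0$ for complex $\mu\neq0$. With $z=1/\mu$, these two equations are equivalent to
\begin{equation}
\sum_{k\ {\rm odd}}\binom mkz^k=0,\qquad\sum_{k\ {\rm even}}\binom mkz^k=0, \tag{B1}
\end{equation}
where $1\leq k\leq m-2$ in both sums. For $3\leq m\leq5$ one of the sums is a single monomial, so we may assume $m\geq6$.

We first show that $\mu$ is an algebraic integer. If it is not, there are a prime $p$ and a $p$-adic valuation $v$ of $\mathbb Q(z)$, with $v(p)=1$, such that $\kappa=v(z)>0$. Put $e=v(m)$. From $\binom mk=\frac mk\binom{m-1}{k-1}$ we get
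\begin{equation}
v\Big(\binom mk\Big)\geq\max\{e-v(k),0\}. \tag{B2}
\end{equation}
Equality holds for $k\leq p^e$, since $v(m-r)=v(r)$ for $0<r<p^e$. We use the fact that in a vanishing sum the least valuation occurs at least twice.

If $p=2$ or $e=0$, the term $k=1$ alone has the least valuation in the odd sum. So $p$ is odd and $e\geq1$. For an odd index $k$ let $l=\min\{v(k),e\}$. By Eq.(B2), the term with index $k$ has larger valuation than the term with index $p^l$, unless $k=p^l$. The latter valuation is $e-l+p^l\kappa$, which is strictly convex in $l$. Its minimum must therefore occur at two consecutive values $l=r$ and $l=r+1$. This gives
\begin{equation}
\kappa=\frac1{p^r(p-1)},\qquad r+1\leq e,\qquad p^{r+1}\leq m-2. \tag{B3}
\end{equation}

In the even sum, an index with $v(k)=l$ satisfies $k\geq2p^l$. Its term has valuation at least $\varphi(l)=e-l+2p^l\kappa$, with strict inequality if $k>2p^l$. Since $\varphi(l+1)-\varphi(l)=2p^{l-r}-1$ and $p\geq3$, the function $\varphi$ has a unique minimum, at $l=r$. The index $k=2p^r<p^{r+1}$ occurs in the sum, and its term has valuation exactly $\varphi(r)$. The least valuation thus occurs only once, which is a contradiction. So $\mu$ is an algebraic integer.

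For $m=6$ the odd sum gives $\mu^2=-10/3$, and for $m=7$ the even sum gives $\mu^2=-5/3$. Neither is an algebraic integer, so $m\geq8$.

Some conjugate of the nonzero algebraic integer $\mu$ has modulus at least 1. Equations (B1) are preserved by conjugation and by $z\to-z$. We may therefore assume that $s=|z|\leq1$ and $\re z\geq0$. Adding the two equations gives $(1+z)^m-1=mz^{m-1}+z^m$. The right side has modulus at most $(m+1)s^4$. The left side has modulus at least
\begin{equation}
(1+s^2)^{m/2}-1\geq\frac m2s^2+\frac{m(m-2)}8s^4\geq\frac{m(m+2)}8s^4\geq(m+2)s^4. \tag{B4}
\end{equation}
This contradiction completes the proof. $\square$

\vskip0.5cm
\begin{thebibliography}{13}
\bibitem{olver} Olver P J 1977 `Evolution equations possessing infinitely many symmetries', J. Math. Phys. {\bf 18} 1212.
\bibitem{hopf} Hopf E 1950 `The partial differential equation $u_t+uu_x=\mu u_{xx}$', Communications on Pure and Applied Mathematics {\bf 3} 201.
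\bibitem{cole} Cole J D 1951 `On a quasi-linear parabolic equation occurring in aerodynamics', Quarterly of Applied Mathematics {\bf 9} 225.
\bibitem{ks} Kudryashov N A and Sinelshchikov D I 2009 `Exact solutions of equations for the Burgers hierarchy', Applied Mathematics and Computation {\bf 215} 1293; arXiv:1201.0122.
\bibitem{stl} Sinuvasan R, Tamizhmani K M and Leach P G L 2017 `Symmetries, travelling-wave and self-similar solutions of the Burgers hierarchy', Applied Mathematics and Computation {\bf 303} 165.
\bibitem{kud} Kudryashov N A 2025 `Solitary waves of the hierarchy equations Burgers', Zh. Vychisl. Mat. Mat. Fiz. {\bf 65} 654.
\bibitem{adans} Adans Y F, Aratyn H, Constantinidis C P, Gomes J F, Lobo G V and Santiago T C 2026 `New soliton solutions for Chen-Lee-Liu and Burgers hierarchies and its B\"acklund transformations', arXiv:2603.23665.
\bibitem{li} Li J 2019 `Geometric properties and exact travelling wave solutions for the generalized Burger-Fisher equation and the Sharma-Tasso-Olver equation', Journal of Nonlinear Modeling and Analysis {\bf 1} 1.
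\bibitem{pal} Pal S and Chatterjee P 2026 `On the second-order positive Burgers' equation: integrability, Lax pair, Darboux transformations, and Lie symmetry reduction', arXiv:2608.13075.
\bibitem{cpct} Choudhuri A, Panja M M, Chatterjee S and Talukdar B 2025 `Travelling wave solutions of equations in the Burgers hierarchy', arXiv:2511.06333.
\bibitem{kh} Kopell N and Howard L N 1975 `Bifurcations and trajectories joining critical points', Advances in Mathematics {\bf 18} 306.
\bibitem{mp} Majda A and Pego R L 1985 `Stable viscosity matrices for systems of conservation laws', Journal of Differential Equations {\bf 56} 229.
\bibitem{carr} Carr J 1981 `Applications of Centre Manifold Theory', Springer, New York.
\end{thebibliography}
\end{document}
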